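\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\up}{^{\langle 2\rangle}}

\begin{document}

\title[Simply connected manifolds]{Enumerative properties of triangulations of simply connected five- and six-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every closed simply connected PL six-manifold we determine the $f$-vectors of its combinatorial triangulations, leaving out only finitely many values of $(g_2,g_3)$. They are described by Macaulay's inequalities and one lower bound on $g_3$. The heart of the proof is that each of these manifolds has a triangulation in which every three vertices span a triangle. In dimension five we obtain the same description up to a bounded error in one inequality.
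\end{abstract}

\maketitle

Which vectors count the faces of a triangulation of a given closed manifold? Walkup \cite{Wal} proved that for any three-manifold every pair $(f_0,f_1)$ with $f_1\le\binom{f_0}{2}$ occurs once $f_1-4f_0$ is large enough. Swartz \cite{Sw} obtained the analogous result in all higher dimensions, and Chestnut, Sapir and Swartz \cite{CSS} found the exact set of pairs for sphere bundles over the circle. Up to dimension four this pair determines the $f$-vector. In dimensions five and six there is one more parameter, $f_2$. For spheres its range is given by the $g$-theorem \cite{BL,St,A,PP}. For other manifolds strong necessary conditions are available \cite{NS,MN}, but matching constructions have been missing; see the survey \cite{KN2}. We know of no simply connected manifold of dimension at least five, other than a sphere, for which the range of $f_2$ had been found.

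Theorem \ref{six} does for all simply connected six-manifolds what Walkup's theorem does for three-manifolds. Let $\Gamma(M)$ be the least value of $g_3$ among the triangulations of $M$. When $g_2$ is large, the $g$-vectors of $M$ are exactly those satisfying
$$g_2\le\binom{g_1+1}{2},\qquad \Gamma(M)\le g_3\le g_2\up .$$
So the whole set of $f$-vectors is specified by finitely many integers. This applies, for instance, to $\mathbb{C}P^3$ and to every simply connected compact complex threefold. The essential case is Theorem \ref{neighborly}, which says that $M$ has a $3$-neighborly triangulation. Simple connectivity is necessary for this, and previously such triangulations were known only for special six-manifolds such as $S^6$ and $S^3\times S^3$ \cite{Lu}. In dimension five we fall slightly short: Theorem \ref{main} realizes $g_3$ only up to $g_2\up$ minus a constant depending on $M$.

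Section \ref{spanning} is a variant of the arguments of Walkup and Swartz. Section \ref{dominating} constructs an edge whose star contains all other edges. Its first step is close to the theorem of Adiprasito and Benedetti which turns handle decompositions into stacked triangulations \cite{AB}. Such an edge lets us add vertices without creating missing triangles, much as in Shemer's sewing \cite{Sh}. Section \ref{inserting} uses only these vertices to insert the triangles that are still missing. The construction in Section \ref{vectors} is modeled on that of Billera and Lee \cite{BL}.

\section{Preliminaries}

All triangulations are combinatorial, and we use standard PL topology as in \cite{RS}. Throughout, $\Delta$ triangulates a closed connected PL manifold of dimension $n-1$. Its facets have $n$ vertices and its {\it ridges} have $n-1$. Facets are {\it adjacent} if they share a ridge, and connectivity of a set of facets refers to this relation. We write unions of faces by juxtaposition and joins by $*$. A triangulation is {\it neighborly} if every two vertices span an edge, and {\it $3$-neighborly} if every three span a triangle.

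For $n=6$ and $n=7$, Klee's relations \cite{Kl} show that the $f$-vector is determined by the manifold and
$$g_1=f_0-n-1,\qquad g_2=f_1-nf_0+\binom{n+1}{2},$$
$$g_3=f_2-(n-1)f_1+\binom n2f_0-\binom{n+1}{3}.$$
If $g=\binom{a+1}{2}+b$ with $0\le b\le a$, then $g\up=\binom{a+2}{3}+\binom{b+1}{2}$. A neighborly triangulation with $g_1=a$ and $\delta$ missing triangles has $g_2=\binom{a+1}{2}$ and $g_3=\binom{a+2}{3}-\delta$. The following restrictions are known. Here $\beta_2$ is the second Betti number modulo two.

\begin{prop}\label{necessary}
If $\Delta$ is simply connected and $n\in\{6,7\}$, then $g_2\le\binom{g_1+1}{2}$ and $\binom{n+1}{3}\beta_2\le g_3\le g_2\up$.
\end{prop}

\begin{proof}
The first inequality is $f_1\le\binom{f_0}{2}$. The lower bound on $g_3$ is the inequality $\tilde g_3\ge0$ of \cite{MN}, whose hypothesis on vertex links holds by \cite{A,PP}. By Schenzel's formula \cite{Sch}, a generic Artinian reduction of $\mathbb{R}[\Delta]$ has dimension $h_i$ in degree $i\le3$. By rigidity \cite{Ka,Lee}, a generic linear form acts injectively on its degrees zero and one. The quotient by this form has dimension $g_2$ in degree two and at least $g_3$ in degree three. Now apply Macaulay's theorem.
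\end{proof}

A {\it ball} in a triangulated manifold is a full-dimensional subcomplex which is a PL ball. It is {\it spanning} if it contains every vertex, and {\it thin} if it has no interior vertex or edge. To {\it cone} a ball $D$ is to replace it with $z*\partial D$ for a new vertex $z$. This preserves the PL type. To {\it subdivide} a face is to cone its star. If the interior faces of $D$ have at least four vertices, then coning $D$ in $\Delta$ adds
\begin{equation}\label{change}
(1,h_1(D),h_2(D))=\Bigl(1,\ f_0(D)-n,\ f_1(D)-(n-1)f_0(D)+\tbinom n2\Bigr)
\end{equation}
to $(g_1,g_2,g_3)$. Joining a ball with a simplex does not change $h_1$ or $h_2$. An {\it edge flip} replaces adjacent facets $Ra$ and $Rb$, where $ab$ is not an edge, with $ab*\partial R$. For $n\ge6$ it preserves $g_3$.

A ball is {\it stacked} if it is built from a facet by repeatedly attaching a facet along a ridge, each time with a new vertex. Its interior faces are facets and ridges, and $h_2=0$. A {\it polygon} is a two-dimensional stacked ball, and an {\it ear} is a vertex lying in only one of its triangles. A {\it fan} is a ball $\sigma*P$, where $\sigma$ is a face and $P$ is a path.

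A face $\rho$ is {\it dominating} if its closed star contains every edge of $\Delta$. We cone a ball $D$ in $\lk\rho$ by coning $\rho*D$. If $D$ is thin, a dominating face stays dominating. Edge flips in the link of a dominating face lift to $\Delta$ in the same way.

\section{Spanning balls}\label{spanning}

\begin{lem}\label{thread}
In a manifold of dimension at least two, let $\F$ be a connected set of facets. Let $\lambda_1,\dots,\lambda_s$ be pairwise disjoint facets outside $\F$, each adjacent to a member of $\F$. Allow subdivisions of members of $\F$ and of ridges between them, the pieces staying in $\F$. Then we can obtain a stacked ball which consists of the $\lambda_i$ and members of $\F$, and contains all vertices of $\F$.
\end{lem}

\begin{proof}
When a facet $\phi$ is cut by a new vertex $z$, denote its pieces by $\phi_x=\phi-x+z$. They are pairwise adjacent.

We first find a cycle of adjacent facets through all of $\F$. Subdividing one member gives a cycle. Suppose that the cycle enters $\phi$ through $\phi-x$ and leaves through $\phi-x'$, and that $\phi$ is adjacent to a member $\psi$ not on it. Subdivide $\phi\cap\psi$. Start at $\phi_x$, visit all $\phi_y$ with $y\ne x'$, cross to $\psi$, visit all $\psi_y$ ending with $\psi_{x'}$, and finish at $\phi_{x'}$. Repeating this absorbs all of $\F$. Next subdivide a member adjacent to each $\lambda_i$, lead the cycle through all of its pieces, and let $\psi_i$ be the piece adjacent to $\lambda_i$. The balls $\lambda_i\cup\psi_i$ are pairwise disjoint. Cut the cycle to a path.

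A {\it run} of a vertex $u$ is a maximal interval of the path whose facets contain $u$. For each vertex of $\psi_i$ keep the run through $\psi_i$. For the vertex of $\lambda_i$ outside $\psi_i$ keep no run, and for every other vertex keep one. We remove the remaining runs. A run with one facet lies at an end of the path, and we delete that facet from the path. Otherwise let $\phi,\phi'$ be the last two facets of the run, and subdivide $\phi\cap\phi'$. If the path enters $\phi$ through $\phi-x$ with $x\ne u$, replace $\phi,\phi'$ with $\phi_x,\phi_u,\phi'_u$. If not, replace them with $\phi_u,\phi'_u$. This shortens or removes the run, splits no other run, and gives the new vertex a single run. The $\psi_i$ are never touched. In the end the path is a stacked ball, and we attach the $\lambda_i$ to it.
\end{proof}

\begin{prop}\label{edges}
In dimension at least three, any triangulation of a closed connected manifold can be made neighborly, with a spanning fan, by coning stacked balls and flipping edges.
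\end{prop}

\begin{proof}
Lemma \ref{thread} gives a spanning stacked ball. Cone it, apply the lemma in the link of the new vertex, and repeat. We arrive at a spanning ball $\sigma*\Pi$ with $\Pi$ a polygon. If we cone this ball with $z$ and choose $h\in\sigma$, then the link of $\sigma-h+z$ is the two-sphere $\Pi\cup h*\partial\Pi$. Either side of a Hamiltonian cycle in this sphere can serve as the next polygon.

Let $ab$ be a missing edge. Take as the next polygon $h*P$, where $P=(a,\dots,b^-,b,\dots,e)$ is $\partial\Pi$ with one edge removed. Cone again, and let $h'$ be the vertex leaving $\sigma$. Take one side of the cycle $(a,h,b,\dots,e,h',b^-,\dots,a)$. After a third coning we can take a polygon $h''*P'$ in which $a,h,b$ are consecutive on $P'$. Flipping its diagonal $h''h$ adds the edge $ab$ and leaves a polygon. No edge is lost and the new vertices are adjacent to all others. So we can add the missing edges one at a time. A last coning gives a spanning fan.
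\end{proof}

\begin{lem}\label{fans}
Suppose that $n\ge6$ and that $\Delta$ is neighborly with a spanning fan. Then every $(g_1,g_2,g_3(\Delta))$ with $g_1\ge0$ and $g_2(\Delta)\le g_2\le\binom{g_1+1}{2}$ is attained by a triangulation of the same manifold.
\end{lem}

\begin{proof}
The fan has $g_1(\Delta)+2$ facets. Coning $p+1$ consecutive ones adds $(1,p,0)$. Coning all of them gives another neighborly triangulation with a spanning fan. So each value of $g_2$ is reached with the least possible $g_1$. Subdividing facets then raises $g_1$ alone.
\end{proof}

\section{Dominating edges}\label{dominating}

Suppose that a closed manifold of dimension at least four is divided into a ball $T$ and a manifold $E$ with common boundary $H$. For a vertex $v$ outside $H$, let $W(v)$ be the set of facets $\lambda$ of $H$ such that $v\lambda$ is a facet.

\begin{lem}\label{absorb}
Assume that every edge of $E$ with both ends in $H$ lies in $H$. For each interior vertex $v$ of $E$, suppose that we are given a connected set $\F_v\subseteq W(v)$, and pairwise disjoint {\rm marked} facets in $W(v)\setminus\F_v$ adjacent to $\F_v$. Assume:
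\begin{enumerate}
\item[(i)] $\F_v$ and the marked facets of $v$ contain all neighbors of $v$ in $H$;
\item[(ii)] each edge $vv'$ between interior vertices of $E$ lies in a facet $vv'\mu$, where $\mu$ is the common ridge of a member of $\F_v$ and a member of $\F_{v'}$.
\end{enumerate}
Then, by coning stacked balls in $E$ and transferring facets to $T$, we can arrange that $H$ contains every edge not interior to the original $T$. The set $T$ remains a ball. The sphere $H$ changes by coning stacked balls, and keeps all facets which are not marked or in some $\F_v$. If $\lambda$ is marked for $v$, then $v\lambda$ ends up undivided in $T$, and $v\mu$ ends up in $H$ whenever $\mu$ is a ridge between $\lambda$ and a facet that is kept.
\end{lem}

\begin{proof}
Let $D$ be a member of $\F_v$, or the union of two adjacent members. We can cone $D$ in $H$ by coning $v*D$ with $z$ and transferring $z*D$ to $T$. The only interior vertex of $E$ adjacent to $z$ is $v$. Similarly, let $\mu$ as in (ii) lie between $\lambda$ and $\lambda'$. We can subdivide $\mu$ in $H$ by coning $v\lambda\cup vv'\mu\cup v'\lambda'$.

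Order the interior vertices of $E$. For each edge $vv'$ with $v<v'$, subdivide $\mu$ repeatedly until some piece $\mu^*$ has only new vertices. Then subdivide the member of $\F_v$ containing $\mu^*$, remove from $\F_v$ the piece containing $\mu^*$, and mark it. The marked facets remain disjoint and $\F_v$ remains connected.

Now treat the vertices in order. Lemma \ref{thread} gives a stacked ball $U$ in $W(v)$ which contains the marked facets of $v$ and all neighbors of $v$ in $H$. Transfer $v*U$ to $T$. This cones $U$ in $H$ with apex $v$, and all edges from $v$ to $H$ now lie in $H$. For a later neighbor $v'$, the facet $v\mu^*$ of $H$ belongs to $W(v')$ and is adjacent to $\F_{v'}$. Add it to $\F_{v'}$, so that (i) continues to hold. Since $\dim H\ge3$, no edge ever leaves $H$.
\end{proof}

The hypotheses arise as follows. Let $A$ and $B$ be induced subcomplexes on complementary vertex sets, and call a face {\it mixed} if it meets both. To {\it split} the triangulation, subdivide the mixed faces in order of decreasing dimension. This produces regular neighborhoods $N(A)$ and $N(B)$ whose common boundary $H$ is induced. The facets of $H$ are the maximal chains of mixed faces. A chain starting at the edge $vb$, with $v\in A$ and $b\in B$, lies in $W(v)\cap W(b)$.

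Suppose that $A$ has codimension at least two. For $v\in A$, the set $W(v)$ is a copy of the complement of a regular neighborhood of $A\cap\lk v$ in $\lk v$. Hence it is connected. It contains all neighbors of $v$ in $H$. For an edge $vv'$ of $A$, a chain starting at a mixed triangle $vv'b$ is a ridge $\mu$ as in (ii). Any subdivision of $H$ extends to both sides by joins and preserves these properties.

\begin{thm}\label{edge}
Every closed simply connected PL manifold of dimension at least five has a neighborly triangulation with a dominating edge whose link has a spanning fan.
\end{thm}

\begin{proof}
{\it Step 1: a dominating vertex.} The manifold has a handle decomposition with one $0$-handle and no $1$-handles \cite{Wa}. Turning it over, we see that the complement of a ball is a regular neighborhood of a polyhedron $A$ of codimension at least two. Triangulate with $A$ induced, and split. Subdivide $H$ so that it is shellable \cite{BM}. Apply Lemma \ref{absorb} with $T=N(B)$, $\F_v=W(v)$ and no marked facets, and cone the final $T$ with a vertex $x$. Then $x$ is dominating, and its link $L$ is obtained from a shellable sphere by coning stacked balls.

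The sphere $L$ has a collapsible two-dimensional subcomplex containing all of its edges. We build it along the shelling. When a vertex $v$ appears, choose an earlier vertex $w$ of its facet, and add the triangles of that facet on $vw$ whose third vertex is earlier. When a single edge appears, add one triangle of its facet on it. When a stacked ball is coned, no triangle is lost, and we add the cone over a spanning tree of its graph. From now on $A$ denotes this subcomplex.

It suffices to cone thin balls in $L$ until all edges of $L$ lie on the boundary of one ball. Coning that ball with $y$ makes $xy$ dominating, and Proposition \ref{edges} applied in $\lk xy$ finishes the proof.

{\it Step 2: a model.} Subdivide the faces of $L$ outside $A$ in order of decreasing dimension. Their stars are thin. Now $A$ is induced, and both $A$ and the complementary subcomplex $B$ have codimension at least two. Split. Both sides are balls, because $A$ is collapsible. Subdividing the mixed edges is not permitted, and Step 3 will correct this.

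The vertices of $H$ are properly colored by the dimensions of the mixed faces, with at least four colors. Partition the edges of the complete graph on these colors into two connected spanning graphs, neither a star. Subdivide all facets of $H$, and then all of its original ridges. Each resulting facet contains one original face of codimension two. Put it in class 1 or 2 according to the graph containing the pair of colors missing from that face. Within an original facet each class is connected and contains all vertices, and each class crosses each original ridge.

These properties survive the following operation. Given a facet with a ridge $\mu$ facing the other class, subdivide the facet and move the piece containing $\mu$ to the other class. All other ridges of this piece face the class it left. So we can repeat the operation on it, each time dropping a chosen vertex. In this way we find, for each mixed edge $vb$, a facet $\lambda_{vb}\in W(v)\cap W(b)$ lying in the interior of an original facet. By one more repetition if necessary, it has just been moved to class 1. Remove it from that class. The $\lambda_{vb}$ are pairwise disjoint, and each is adjacent to both classes. Call the resulting sphere $X$.

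{\it Step 3: restoring the mixed edges.} Let $X^*$ be obtained from $X$ by the edge flips which replace $\{v,b\}*\lambda_{vb}$ with $vb*\partial\lambda_{vb}$. We claim that $X^*$ can be reached from $L$ by coning thin balls. Instead of subdividing a mixed edge $vb$, cone its star with one facet removed. The result is the subdivision, flipped at one facet $\lambda$ of $W(v)\cap W(b)$ which we may choose freely. Every later subdivision is at a facet or ridge $\tau$ of $H$. If $\tau$ lies in a flipped facet $\lambda$, choose $u\in\tau$, remove $vb(\lambda-u)$ from the flipped star of $\tau$, and cone what remains. (If $\tau$ lies in two flipped facets, do this for both.) The ball coned is thin, since $vb$ is on its boundary. The result is the subdivision, flipped at the piece $\lambda-u+z$. Suitable choices steer the flip to $\lambda_{vb}$.

{\it Step 4: absorbing both sides.} Apply Lemma \ref{absorb} to $X$ with $E=N(A)$. Let $\F_v$ consist of the class 1 facets in $W(v)$, and mark the $\lambda_{vb}$. The conings avoid the balls $\{v,b\}*\lambda_{vb}$, so they can be done in $X^*$. These balls end up in $T$, and we flip them there.

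Apply the lemma again with the two sides interchanged. The interior vertices are now those of $B$. The neighbors of $b\in B$ in $H$ are its former neighbors, together with the vertices $v$ for which $vb$ was mixed. For each such $v$, choose a ridge $\mu$ of $\lambda_{vb}$ facing class 2. Then $v\mu\in W(b)$. Let $\F_b$ consist of these facets and the class 2 facets in $W(b)$. The hypotheses hold, and afterwards every edge lies in $H$.
\end{proof}

Let $\Delta$ be neighborly with dominating edge $xy$, and put $S=\lk xy$. A {\it move} is the coning of a thin spanning ball in $S$.

\begin{lem}\label{move}
Any move can be realized by adding one vertex to $\Delta$ and changing the dominating edge. The new triangulation is neighborly and has the same missing triangles.
\end{lem}

\begin{proof}
Let $C$ be the ball complementary to the one being coned. It contains all edges of $S$ and has no interior vertex. Cone $xy*C$ with $z$. No triangle is lost, and $z$ forms a triangle with every edge. The link of $zy$ is $C\cup x*\partial C$, as required.
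\end{proof}

\section{Inserting triangles}\label{inserting}

In this section $n=7$, so $S$ is a neighborly four-sphere. Given a missing triangle $abc$, we will use moves to make $\partial(abc)$ the link of a triangle of $S$. The difficulty is that every ball coned must be spanning. We therefore keep a spanning ball in reserve and lead it to wherever it is needed.

A {\it tube} is a sequence of ridges $R_0,\dots,R_\ell$ in which each step replaces one vertex with a vertex not used before, and each $R_{i-1}\cup R_i$ is a facet. These facets form a stacked ball. Following the replacements partitions its vertices into four paths, the {\it strands}. A strand is {\it short} if it has at most two vertices. A fan is a tube with three short strands.

Deleting a strand leaves a tube of one dimension less in the boundary. So after coning a spanning tube with $z$, we find a tube which starts at $R_0$, first puts $z$ in place of a chosen strand, and then follows the steps of the other strands. If the chosen strand is short, the facet $R_\ell z$ lets us append its second vertex, if any, to another strand. The new tube is then spanning. We call this {\it refreshing} the strand.

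A {\it home} is a spanning stacked ball of the form
$$r_1r_2r_3r_4h_1\ \cup\ r_2r_3r_4h_1h_2\ \cup\ h_1h_2*\Pi,$$
where $\Pi$ is a polygon with boundary edge $r_3r_4$. Its {\it door} is $r_1r_2r_3r_4$. Refreshing two short strands of a spanning tube gives a home with door $R_0$. Conversely, the cone with apex $z$ over the boundary of a home contains the following.
\begin{enumerate}
\item[(T)] A spanning tube starting at the door, with three short strands. In it $z,h_1,h_2$ replace $r_3,r_1,r_2$, and the fourth strand runs from $r_4$ along $\partial\Pi-r_3$.
\item[(H)] A home with the same door, with $z$ in place of $h_1$. Its polygon can be any polygon in $\Pi\cup h_1*\partial\Pi$ which contains all the vertices, has $r_3r_4$ on its boundary, and omits $h_1r_3r_4$.
\end{enumerate}

\begin{lem}\label{home}
Let $T$ be a home with door $R$.
\begin{enumerate}
\item[(a)] Moves inside $T$ produce a spanning fan whose first ridge has only new vertices, and hence a home with such a door.
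\item[(b)] Let $Z$ be a set of vertices disjoint from $R$. Moves inside $T$ produce a home with door $R$ in which the vertices of $Z$ are ears of $\Pi$, no two in one triangle.
\item[(c)] Let $\phi$ be the facet outside $T$ containing $R$. Moves inside $T\cup\phi$ produce a home whose door is any other given ridge of $\phi$.
\item[(d)] Let $D$ be a thin ball with $R$ on its boundary and no facet in $T$. Moves inside $T\cup D$ produce $z*(\partial D-R)$, for a new vertex $z$, and a home sharing no facet with it.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Start with (T). When refreshing a short strand, we may instead use the facet $R_0z$ to put its first vertex in front of the fourth strand. Then $z$ forms a strand by itself. Do this for the three short strands, and then once more.

(b) Use (T) and refresh the three short strands. Now $\Pi=g*(r_3,r_4,w_2,\dots,w_s)$, and $g,h_1,h_2$ are new. In general, suppose that $\Pi$ is obtained by attaching $g*(w_0,\dots,w_s)$ along $w_0w_1$ to a part $\Pi_0$ in which $Z$ has been dealt with, and that $g,w_0,w_1\notin Z$. Let $w_j$ be the first of the $w_i$ in $Z$. By (H) we may pass to
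$$\Pi_0\ \cup\ g*(w_0,\dots,w_j)\ \cup\ h_1*(w_0,g,w_s,\dots,w_{j+1}).$$
Here $w_j$ is an ear, and the last term is again of the assumed form. Repeat.

(c) Write $\phi=Rc$ and let the new door be $\phi-r$. By symmetry $r\ne r_3$. Apply (b) to $\{c\}$, and let $T^-$ be the home without the facet containing $c$. Cone the spanning ball $\phi\cup T^-$. The cone contains a spanning tube which starts at $\phi-r$, replaces $r_3$ with $z$ and $c$ with $r$, and continues as in (T). At least two of its strands are short.

(d) Apply (b) to the vertices of $D$ outside $R$, and remove their facets to get $T^-$ with polygon $\Pi^-$. Then $D\cup T^-$ is a thin spanning ball. Cone it with $z$. The new home has door $r_1r_2zr_4$. Its polygon is $z*(\partial\Pi^--r_3r_4)$ together with the removed ears.
\end{proof}

Call a subcomplex $J$ of $S$ {\it safe} if its complement is connected and the home has no facet or interior ridge in $J$. By Alexander duality the first condition says that $H^3(J)=0$. Every two-dimensional subcomplex is safe.

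\begin{lem}\label{access}
Let $J$ be safe.
\begin{enumerate}
\item[(a)] A ridge outside $J$ whose vertices lie in $J$ can be removed by moves which keep $J$ safe.
\item[(b)] Let $D\subseteq J$ be a thin ball, and let $R$ be a boundary ridge of $D$ whose other facet is not in $J$. There are moves which replace $D$ with $z*(\partial D-R)$ and remove no faces of $J$ other than $R$ and the interior faces of $D$. The new home has no facet or interior ridge in $J\cup z*(\partial D-R)$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{home}(a) and (b), we may assume that the home meets $J$ only in vertices. Their union then has $H^3=0$ and does not separate $S$. So there is a path of distinct facets from the door to the given ridge, avoiding the home and the facets and ridges of $J$. Move the door along it by Lemma \ref{home}(c). For (a), take one more step, unless the ridge is already gone. For (b), apply Lemma \ref{home}(d).
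\end{proof}

The next lemma is the main tool. Inside the link of one vertex we can subdivide as we please, because the home can reach the star from outside.

\begin{lem}\label{control}
Let $J$ be safe, let $v$ be a vertex of $J$, and let $K$ be its link in $J$. There are moves which keep $J$ safe, preserve the pair $(\lk v,K)$ up to a PL homeomorphism fixing $K$, and achieve the following.
\begin{enumerate}
\item[(i)] Every face of $\lk v$ of positive dimension whose vertices lie in $J$ belongs to $K$.
\item[(ii)] No facet of the home contains both $v$ and another vertex of $J$.
\end{enumerate}
Suppose also that $\Omega'\subset\lk v$ is a compact PL surface whose intersection with $K$ consists of vertices of $K$ and of edges of $K$ on $\partial\Omega'$. Then $\Omega'$ can be made a subcomplex whose vertices outside $K$ are not in $J$, and $v*\Omega'$ contains no interior ridge of the home.
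\end{lem}

\begin{proof}
By Lemma \ref{access}(a), remove all ridges $vt\notin J$ for which $t$ is a triangle of $J$. Now every triangle of $J$ in $\lk v$ lies in $K$. The same holds for tetrahedra, since $J$ does not separate. By Lemma \ref{home}(a) and (b), arrange that $v$ lies in a single facet $v\lambda$ of the home, with $\lambda$ disjoint from $J$. Put
$$J^+=J\cup v*(\lk v-\lambda).$$
The two terms meet in $v*K$ together with some vertices and edges. By Mayer--Vietoris, $J^+$ is safe.

Let $\tau$ be a face of $\lk v$ of positive dimension, not in $K\cup\lambda$, and let $D_0$ be its star in $\lk v$. The ball $v*D_0$ is thin and has no interior face in $J$. Apply Lemma \ref{access}(b) to it and $J^+$, taking for $R$ a facet of $D_0$. This ridge is not in $J$ and does not contain $v$. Hence $\lk v$ is subdivided at $\tau$, and is otherwise changed only inside the ball $\lambda$. The new $J^+$ is safe for the same reason as before. So we can carry out any iterated derived subdivision of $\lk v$ relative to $K\cup\lambda$. One of them gives (i). The home meets $\lk v$ in a facet joined to $v$ only inside $\lambda$, which gives (ii).

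Isotope $\Omega'$, fixing $K$, so that it misses $\lambda$ and the vertices outside $K$, and contains a flat triangle on each of its edges in $K$. It then has a linear triangulation in which every simplex meets $K$ in a face of $K$ or not at all. Take these simplices in order of increasing dimension. For each, perform a relative derived subdivision, placing the new vertices in that simplex whenever possible. As in \cite[Chapter 1]{Z}, this makes the simplex a subcomplex.
\end{proof}

\begin{prop}\label{disc}
Let $abc$ be a missing triangle of $S$. After suitable moves, $\partial(abc)$ bounds a disc $\Omega$ which is a subcomplex of $S$, and in which the link of each interior vertex $v$ is unknotted in $\lk v$.
\end{prop}

\begin{proof}
Start with a van Kampen diagram, that is, a disc made of triangles, each mapped isomorphically to a triangle of $S$, whose boundary maps onto $\partial(abc)$. At each stage $J$ denotes the image of the current disc.

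We first make the map injective on edges and triangles. For each triangle $t$ of the diagram, Lemma \ref{control}(i) gives a tetrahedron $tz$ with $z\notin J$. Replace $t$ with $z*\partial t$. Next let $e$ be an interior edge of the original diagram, now lying in triangles $ez$ and $ez'$. Apply the lemma at an end of $e$. The vertices of $J$ in the two-sphere $\lk e$ become pairwise nonadjacent there. So $z$ and $z'$ are joined in $\lk e$ by a path $P$ whose inner vertices are not in $J$. Replace the two triangles with $\partial e*P$. Now the link in $J$ of each vertex is a disjoint union of cycles, together with one arc in the case of $a$, $b$ or $c$.

Let $\ell$ be a cycle in the link $K$ of $v$. Let $\Omega'\subset\lk v$ be a disc such that $\partial\Omega'\cap K$ is either $\ell$ or one edge of $\ell$. Suppose that the interior of $\Omega'$ misses $K$, or crosses it at a single vertex $m$. Make $\Omega'$ a subcomplex by Lemma \ref{control}. The ball $v*\Omega'$ has $v*(\partial\Omega'\cap K)$ on its boundary. To {\it push} across $\Omega'$, replace this part of our disc with the rest of that boundary. The map stays injective on edges and triangles. At $v$, the cycle $\ell$ is removed, or one of its edges is replaced with the rest of $\partial\Omega'$. For any other vertex $u$ of $\Omega'$, consider the cone from $v$ over the link of $u$ in $\Omega'$. This disc in $\lk u$ shows the following.
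\begin{itemize}
\item If $u$ is new to $J$, its link in $J$ is one unknotted cycle.
\item If $u\in\partial\Omega'\cap K$, its link changes by an isotopy.
\item If $u=m$, its link gains a meridian of the component through $v$.
\end{itemize}

Such a meridian can be removed by piping. It bounds a disc which meets the rest of the link of $m$ in one point, and we can slide this point to any vertex $m'$ of that component. Pushing across this disc moves the meridian from $m$ to $m'$. Follow a path to the boundary of the diagram which avoids the center of the meridional sheet. There the component is an arc. So the meridian bounds a disc missing the rest of the link, and a last push removes it.

Any crossing change involving a cycle of $K$ is given by a disc $\Omega'$ attached along one edge and crossing $K$ once. We can therefore make this change without affecting the links of the other vertices, up to isotopy. Crossing changes turn the cycles of $K$ into a trivial link split from the arc, and pushes then remove them. Doing this at every vertex whose link is neither an arc nor one unknotted cycle gives $\Omega$.
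\end{proof}

\begin{prop}\label{thicken}
After further moves, $\partial(abc)$ is the link of a triangle of $S$ whose star has no facet in the home.
\end{prop}

\begin{proof}
Let $\Omega_1\subset\Omega_2\subset\dots=\Omega$ be a shelling. We show by induction that $S$ can be made to contain $pp'*\Omega_i$, with $p,p'\notin\Omega$, so that $J=\Omega\cup pp'*\Omega_i$ is safe. For $i=1$, apply Lemma \ref{control} at a vertex of $\Omega_1$ and take any facet containing $\Omega_1$. Every complex $J$ below is obtained from a contractible complex by attaching cells of dimension at most two, so it does not separate. No move will remove a face of $\Omega$, so its links stay unknotted.

Write the next triangle as $\sigma\tau$, where $\sigma$ is the minimal face that becomes interior. We first find a ball $\Omega'\subset\lk\sigma$ of codimension one, with boundary $\partial(\tau p')$ and no interior vertex in $J$.

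If $\sigma$ is an edge, apply Lemma \ref{control} at one of its ends. The vertices of $J$ in the two-sphere $\lk\sigma$ then span a triangle containing $pp'$ and the isolated point $\tau$. So there is a suitable path $\Omega'$ from $p'$ to $\tau$. If $\sigma$ is a vertex, its link in $J$ consists of a fan $pp'*P$ and the edge $\tau$. Since $P\cup\tau$ is unknotted, $\tau$ is a trivial arc in the complement of the fan. Hence $\partial(\tau p')$ bounds a disc there, and Lemma \ref{control} makes it a subcomplex.

In both cases $Y=p'*\Omega_i\cup\sigma*\Omega'$ is a three-ball with $\Omega_{i+1}$ on its boundary. It is built from $Y_0=p'*\Omega_i$ by attaching tetrahedra along one or two triangles, as partial shellings of a disc extend \cite{DK}. Call the intermediate balls $Y_j$. They have no interior vertices. We have the cone $p*Y_0$, and we extend it one tetrahedron at a time, changing its apex.

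Suppose that $p*Y_j\subset S$ with $p\notin Y\cup\Omega$, and that $J=\Omega\cup Y\cup p*Y_j$ is safe. Write the next tetrahedron as $\sigma'\tau'$, where $\sigma'$ is the minimal face that becomes interior. Then $\sigma'$ is an edge or a triangle, and it has a vertex outside $\Omega$. Apply Lemma \ref{control} at a vertex of $\sigma'$. The link of $\sigma'$ in $Y_{j+1}$ divides the circle or two-sphere $\lk\sigma'$ into two balls. From the one containing $p$, remove the part belonging to $p*Y_j$. What is left is a ball $\Theta$ with boundary $\partial(\tau'p)$. By (i) its interior vertices are not in $J$, and by (ii) the home has no facet in $\sigma'*\Theta$. Hence
$$D=p*Y_j\cup\sigma'*\Theta$$
is a thin ball with $Y_{j+1}$ on its boundary, and $J\cup D$ is safe. No face of $Y\cup\Omega$ is interior to $D$. Lemma \ref{access}(b), with a ridge $R$ containing $p$, produces $z*Y_{j+1}$.

Once we have $p*Y$, cone this thin ball by Lemma \ref{access}(b), with $R$ a tetrahedron of $Y$. The result contains $zp*\Omega_{i+1}$, which completes the induction. Finally cone the thin ball $pp'*\Omega$, with $R$ not containing $pp'$. The result contains $zpp'*\partial\Omega$.
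\end{proof}

\begin{thm}\label{neighborly}
Every closed simply connected PL six-manifold has a $3$-neighborly triangulation. It can be chosen with a dominating edge whose link has a spanning fan.
\end{thm}

\begin{proof}
Start from Theorem \ref{edge}, and turn the fan into a home by moves. Let $abc$ be a missing triangle of $\Delta$. Its vertices lie in $S$. By the two propositions we may assume that $t*\partial(abc)\subset S$ for a triangle $t$, outside the home. Make the move which cones the home. In the notation of Lemma \ref{move}, $\Delta$ now contains $zx*C$, so the link of $zxt$ is $\partial(abc)$. Replace $zxt*\partial(abc)$ with $\partial(zxt)*abc$. This adds $abc$, removes no triangle, and does not affect the link of the new dominating edge $zy$. By Lemma \ref{move} the number of missing triangles has gone down by one. Repeat, and finish with Lemma \ref{home}(a).
\end{proof}

\section{All possible $f$-vectors}\label{vectors}

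Let $M$ be a closed simply connected PL manifold of dimension five or six. By Proposition \ref{necessary}, its triangulations have a least value $\Gamma(M)$ of $g_3$.

\begin{thm}\label{main}
There are integers $\gamma$ and $\delta\ge0$, with $\delta=0$ if $\dim M=6$, such that every triple of nonnegative integers with
$$\gamma\le g_2\le\binom{g_1+1}{2},\qquad\Gamma(M)\le g_3\le g_2\up-\delta$$
is attained by a triangulation of $M$.
\end{thm}

\begin{proof}
Take the triangulation of Theorem \ref{neighborly} or, in dimension five, of Theorem \ref{edge}. Let $\delta$ be its number of missing triangles. Write the spanning fan in $S$ as
$$F_m=\sigma u_1u_m*(u_2,\dots,u_{m-1}),\qquad |\sigma|=n-6,$$
with $m=m_0$. The move which cones $F_m$ with $u_{m+1}$ produces $F_{m+1}$. It also produces {\it row $m$}, consisting of the facets
$$[i,m]=\sigma u_iu_{i+1}u_mu_{m+1},\qquad 1\le i\le m-2,$$
which later moves do not disturb. Repeating the move gives neighborly triangulations $\Delta_a$ with $g_1=a=m-5$ and $g_3=\binom{a+2}{3}-\delta$.

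We claim that if $a$ is large, $0\le p\le a+1$ and $0\le s\le\binom{p+1}{2}$, then the sphere $S$ of $\Delta_a$ contains a ball $C$ with no interior vertex and $(h_1,h_2)=(p,s)$. We build it from initial segments of consecutive rows. A segment of length $\ell$ in row $j$ is the cone from $u_{j+1}$ over a fan. It can be attached if the preceding row is complete or has length at least $\ell$. It adds $(1,\ell-1)$ to $(h_1,h_2)$ and creates no interior vertex. Taking some complete rows, one partial row, and then segments of length one gives every value of $h_2$ between the two extremes. Put $p_0=m_0-4$. There are three ways to begin.
\begin{itemize}
\item Begin with the ball complementary to $F_{m_0}$. It contains all edges on its vertices. For $p\ge p_0$ this gives $\binom{p_0+1}{2}\le s\le\binom{p+1}{2}$.
\item Begin with all of row $m_0$. For $p>p_0$ this gives $0\le s\le\binom{p+1}{2}-\binom{p_0+2}{2}$.
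\item Begin with $[m_0-2,m_0]$, and use only facets $[i,j]$ with $i\ge m_0-2$. For $p<m-m_0$ this gives every $s$.
\end{itemize}
The first two ranges overlap for large $p$, and the third handles the remaining $p$ when $a$ is large. This proves the claim.

By (\ref{change}), coning $xy*C$ adds $(1,p,s)$ to the $g$-vector. If $p=a+1$, the result is neighborly. It also has a spanning fan, since $C$ contains $[1,m-1]$, which is adjacent to an end of $F_m$, so that the new vertex extends $xy*F_m$.

Now suppose that $g_3$ is large, and write $g_2=\binom{a+1}{2}+b$ with $0\le b\le a$. If $g_3\ge g_3(\Delta_a)$, then $s=g_3-g_3(\Delta_a)\le\binom{b+1}{2}$. We use $\Delta_a$ itself when $b=0$, and otherwise apply the claim to $\Delta_a$ with $p=b$. This attains $(g_2,g_3)$ with the least possible $g_1$, and subdividing facets gives the larger values. If $g_3<g_3(\Delta_a)$, choose $a'<a$ with $g_3(\Delta_{a'})\le g_3<g_3(\Delta_{a'+1})$. Apply the claim to $\Delta_{a'}$ with $p=a'+1$ to reach the desired $g_3$, and then use Lemma \ref{fans}.

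Finitely many values $g_3\ge\Gamma(M)$ remain. Each is attained by some triangulation, because connected sum with the boundary of a polytope having $g_3=1$ raises $g_3$ by one. Proposition \ref{edges} does not change $g_3$. So Lemma \ref{fans} gives all the required pairs $(g_1,g_2)$ with $g_2$ large.
\end{proof}

Together with Proposition \ref{necessary}, this gives the description announced in the introduction.

\begin{thm}\label{six}
For every closed simply connected PL six-manifold $M$ there is an integer $\gamma$ such that the following are equivalent for nonnegative integers $g_1,g_2,g_3$ with $g_2\ge\gamma$.
\begin{enumerate}
\item $(1,g_1,g_2,g_3)$ is the $g$-vector of a combinatorial triangulation of $M$.
\item $g_2\le\binom{g_1+1}{2}$ and $\Gamma(M)\le g_3\le g_2\up$.
\end{enumerate}
\end{thm}

\begin{remark}
Only finitely many pairs $(g_2,g_3)$ with $g_2<\gamma$ can occur. For each of them the possible values of $g_1$ are all integers from some point on. So finitely many further integers complete the list of $f$-vectors of $M$. We do not compute them, and we do not know whether $\delta$ can always be taken to be zero in dimension five.
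\end{remark}

\begin{example}
Klee and Novik \cite{KN1} triangulate $S^2\times S^4$ with $(f_0,f_1,f_2)=(16,112,448)$, so that $g_3=56$. By Proposition \ref{necessary}, the connected sum of $k$ copies has $\Gamma=56k$. For large $g_2$, its $g$-vectors are exactly those with $g_2\le\binom{g_1+1}{2}$ and $56k\le g_3\le g_2\up$.
\end{example}

\end{document}
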